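\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\DN}{\Lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\diam}{\operatorname{diam}}

\title{A sharp stability threshold for the Monge--Amp\`ere inverse source problem with bounded boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We investigate when the source in the Monge--Amp\`ere equation
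\[
    \det D^2u=f(x)
\]
can be recovered stably from boundary values of bounded size. In dimensions \(n\ge3\), the Dirichlet-to-Neumann map on one fixed ball of \(C^{1,1-2/n}\) determines \(f\) with a H\"older estimate, whose exponent tends to one as the smoothness of \(f\) increases. The problem is exponentially unstable if the exponent \(1-2/n\) is raised, if the ball is too small, or if \(n=2\). For data supported in a cap, the region of stable recovery is the convex hull of the cap. We also recover general right-hand sides \(F(x,u,\nabla u)\). The stability proofs use Pogorelov's line singularities to carry X-ray data to the boundary.
\end{abstract}

\section{Introduction}

Let \(n\ge2\), and fix a bounded domain \(\Om\subset\R^n\) with smooth uniformly convex boundary. We study the stability of the inverse source problem for
\begin{equation}\label{eq:MA}
    \det D^2u=f(x)\quad\text{in }\Om,
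    \qquad
    u=g\quad\text{on }\bd\Om .
\end{equation}
Write \(\cF\) for the set of positive functions in \(C^\infty(\overline\Om)\). For \(f\in\cF\) and \(g\in C^\infty(\bd\Om)\), the problem has exactly one convex solution \(u_g^f\in C^\infty(\overline\Om)\) \cite{CNS}. With \(\nu\) the outward unit normal, the Dirichlet-to-Neumann map is
\[
    \DN_f(g)=\partial_\nu u_g^f|_{\bd\Om}.
\]
C\^arstea and Ghosh \cite{CG} proved that \(\DN_f\) determines \(f\), using boundary values whose amplitude tends to infinity. Our question is how accurately \(f\) can be found when the boundary values stay bounded and the measurements contain errors.

For a set \(\cG\subset C^\infty(\bd\Om)\) of available boundary values, put
\[
    \delta_\cG(f_1,f_2)=\sup_{g\in\cG}\|\DN_{f_1}(g)-\DN_{f_2}(g)\|_{L^\infty(\bd\Om)} .
\]
Let \(\cB(M)\) be the set of smooth \(g\) with \(\|g\|_{L^\infty}\le M\). For \(0\le\alpha\le1\), let \(\cB^\alpha(M)\) be the set of smooth \(g\) with \(\|g\|_{C^{1,\alpha}(\bd\Om)}\le M\), where \(C^{1,0}=C^1\). The a priori class of sources is
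\[
    \cF(\lambda,L)=\{f\in\cF: L^{-1}\le f\le\lambda,\ \|f\|_{C^1(\overline\Om)}\le L\}.
\]
We call \(\cG\) \emph{exponentially unstable at} \(f_*\in\cF\) if, for every integer \(m\ge1\) and every \(\varepsilon>0\), there is \(c_*>0\) with the following property. For each \(0<\delta<1/2\) there are \(f_1,f_2\in\cF\) such that
\begin{equation}\label{eq:unstable}
    \|f_j-f_*\|_{C^m}\le\varepsilon,
    \qquad
    \delta_\cG(f_1,f_2)\le\delta,
    \qquad
    \|f_1-f_2\|_{L^\infty}\ge c_*|\log\delta|^{-m}.
\end{equation}
In that case no modulus of stability on a \(C^m\) neighborhood of \(f_*\) is better than logarithmic.

The main theorem locates the transition between stability and instability.

\begin{theorem}\label{thm:main}
Let \(n\ge3\). There are \(\kappa>0\), depending only on \(n\), and \(M_0,M_1>0\), depending only on \(\Om\), such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
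\item Let \(\cG=\cB^{1-2/n}(M)\) with \(M\ge M_1\lambda^{1/n}\). For all \(f_1,f_2\in\cF(\lambda,L)\) and all integers \(m\ge1\),
\begin{equation}\label{eq:main}
    \|f_1-f_2\|_{L^\infty(\Om)}
    \le C\,\delta_\cG(f_1,f_2)^{\frac m{m+\kappa}}\,
    \|f_1-f_2\|_{C^m(\overline\Om)}^{\frac\kappa{m+\kappa}},
\end{equation}
where \(C=C(\Om,\lambda,L,m)\).
\item If \(\alpha>1-2/n\), then \(\cB^\alpha(M)\) is exponentially unstable at every \(f_*\in\cF\), for every \(M\).
\item If \(f_*\in\cF\) and \(M\le M_0(\min f_*)^{1/n}\), then \(\cB(M)\) is exponentially unstable at \(f_*\).
\end{enumerate}
\end{theorem}

Thus the exponent \(1-2/n\) is the exact threshold, and the endpoint lies on the stable side. The forward map is Lipschitz (Lemma~\ref{lem:forward}), so \eqref{eq:main} is close to a two-sided estimate for very smooth sources. In the plane no bounded set of data gives H\"older stability, but the accuracy improves exponentially with the amplitude.

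\begin{theorem}\label{thm:plane}
Let \(n=2\) and \(M>0\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(\cG=\cB^0(M)\). Then \eqref{eq:main} holds, with an absolute constant \(\kappa\), after the term \(Ce^{-cmM}\|f_1-f_2\|_{C^m}\) is added on the right. Here \(c=c(\Om,\lambda)>0\) and \(C=C(\Om,\lambda,L,m)\).
\item The set \(\cB(M)\) is exponentially unstable at every \(f_*\in\cF\). At \(f_*=1\), one can take \(c_*=c\,e^{-CmM}\) in \eqref{eq:unstable}, with \(c=c(\Om,m,\varepsilon)>0\) and \(C=C(\Om)\).
\end{enumerate}
\end{theorem}

With partial data, the two kinds of behavior occur in different parts of the domain.

\begin{theorem}\label{thm:cap}
Let \(n\ge3\). Suppose that \(\{x_n=0\}\) meets \(\Om\), and let \(\Gamma=\bd\Om\cap\{x_n>0\}\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each \(\varepsilon>0\) there are \(M=M(\Om,\lambda,\varepsilon)\) and \(C=C(\Om,\lambda,L,\varepsilon)\) such that
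\[
    \|f_1-f_2\|_{L^\infty(\Om\cap\{x_n>\varepsilon\})}
    \le C\sup_{g\in\cB^{1-2/n}(M)\cap C_c^\infty(\Gamma)}
    \|\DN_{f_1}(g)-\DN_{f_2}(g)\|_{L^\infty(\Gamma)}^{\beta}
\]
for all \(f_1,f_2\in\cF(\lambda,L)\). Here \(\beta=\beta(n)>0\).
\item For every \(M\), the set \(\cB(M)\cap C_c^\infty(\Gamma)\) is exponentially unstable at every \(f_*\in\cF\). The difference \(f_1-f_2\) in \eqref{eq:unstable} can be supported in any prescribed ball in \(\Om\cap\{x_n<0\}\).
\end{enumerate}
\end{theorem}

Since the solutions we use have bounded gradients, the method also applies to
\begin{equation}\label{eq:general}
    \det D^2u=F(x,u,\nabla u).
\end{equation}
We define \(\DN_F\) and \(\delta_\cG(F_1,F_2)\) as before, for those boundary values that admit a smooth convex solution.

\begin{theorem}\label{thm:general}
Let \(n\ge3\). There are \(c_\Om>0\) and \(\beta=\beta(n)>0\) with the following property. Let \(F_1,F_2\in C^\infty(\overline\Om\times\R\times\R^n)\) be positive and nondecreasing in the second variable. Let \(u_*\) be affine, let \(R>0\), and suppose that \(F_j\le c_\Om R^n\) and \(|\nabla F_j|\le L\) on
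\[
    \mathcal U=\{(x,z,p):x\in\overline\Om,\ |z-u_*(x)|+|p-\nabla u_*|\le R\}.
\]
Then there is a set \(\cG\subset u_*+\cB^{1-2/n}(R)\), independent of \(F_1,F_2\), on which both Dirichlet-to-Neumann maps are defined, and
\[
    \sup_{x\in\Om}|(F_1-F_2)(x,u_*(x),\nabla u_*)|
    \le C(\Om,u_*,R,L)\,\delta_\cG(F_1,F_2)^\beta .
\]
\end{theorem}

If \(F_j=o((|z|+|p|)^n)\) at infinity, uniformly in \(x\), then every affine \(u_*\) satisfies the hypothesis for large \(R\). In this class \(\DN_F\) therefore determines \(F\) on all of \(\overline\Om\times\R\times\R^n\). Taking \(u_*=0\) and \(R=1\) gives H\"older stable recovery of a Gauss curvature \(0<K\le2^{-(n+2)/2}c_\Om\) in the equation \(\det D^2u=K(x)(1+|\nabla u|^2)^{(n+2)/2}\).

Logarithmic stability is the usual situation in elliptic inverse boundary value problems. For the Calder\'on problem it was proved by Alessandrini \cite{Alessandrini}, and Mandache \cite{Mandache} showed that it cannot be replaced by H\"older stability. A general account of such instability is given in \cite{KRS}. Nonlinear equations are most often treated by differentiating the boundary map at a background solution; see \cite{Isakov,KLU,FO,LLLS}. Lower bounds for the resulting linear problems do not by themselves apply to the nonlinear map on a ball of fixed radius.

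For the Monge--Amp\`ere equation, Liimatainen and Lin \cite{LL} proved uniqueness of the source in the plane by linearization. Related planar results cover other fully nonlinear equations \cite{LLW} and prescribed Gauss curvature \cite{LinGauss}. Uhlmann and Zimmermann \cite{UZ1} reduce the recovery of the jet of \(F\) in \eqref{eq:general} along a background solution to anisotropic Calder\'on-type problems and density statements. Uniqueness in the smooth anisotropic Calder\'on problem has since been announced in \cite{OpenAI}; we do not use it.

The work nearest to ours is \cite{CG}. There the boundary values are \(t|y|^2/2\), where \(y\) is the component of \(x\) orthogonal to a given direction, and the X-ray transform of \(f\) appears as \(t\to\infty\). This approach was extended to \(k\)-Hessian equations in \cite{LinHessian} and to \(L^1\) sources in \cite{UZ2}. These are uniqueness results, and they require unbounded amplitudes. We take from \cite{CG} the idea of using cylindrical data and barriers to reach the X-ray transform. We know of no earlier stability or instability theorem for \eqref{eq:MA} with bounded data.

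Our argument keeps the amplitude bounded and concentrates the boundary value near one line. For \(n\ge3\), the data are smooth approximations of a multiple of \(|y|^{2-2/n}\), the profile of Pogorelov's singular solution \cite{Pogorelov}. The corresponding solutions degenerate along a whole chord, and their normal derivative at its endpoint gives a nonlinear line integral of \(f\). Analytic continuation in the amplitude turns this into an ordinary line integral. Convexity of \(\DN_f(g)\) in \(f^{1/n}\) then brings the exponent in \eqref{eq:main} close to one.

In the unstable cases, the strict convexity theory of Alexandrov, Urbas, and Caffarelli \cite{Alexandrov,Urbas,CaffarelliLoc} excludes such degeneration. We then perturb the source by a rapid angular oscillation, as in Mandache's explicit example \cite{Mandache}. The nonlinear measurements are periodic in the angle of the perturbation, with a short period, and they are holomorphic in that angle on a fixed disk. Hence they are almost independent of it. This gives lower bounds for the modulus of stability; we do not prove matching logarithmic upper bounds.

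Section~\ref{sec:forward} collects facts about the forward problem. Section~\ref{sec:data} defines the boundary values and states the boundary asymptotic, which is proved in Section~\ref{sec:asymptotic}. Section~\ref{sec:xray} derives estimates for the X-ray transform. The stability statements are proved in Section~\ref{sec:stability} and the instability statements in Section~\ref{sec:instability}.

\section{Forward problem and interior regularity}\label{sec:forward}

Since \(\Om\) is uniformly convex, we may fix \(\rho\in C^\infty(\R^n)\) with
\[
    \Om=\{\rho<0\},\qquad D^2\rho\ge\Id .
\]

\begin{theorem}[{\cite[Theorems~1.1 and~7.1]{CNS}}]\label{thm:CNS}
Let \(F\) be smooth, positive, and nondecreasing in the second variable. Suppose that \(\underline u\in C^\infty(\overline\Om)\) is convex and \(\det D^2\underline u\ge F(x,\underline u,\nabla\underline u)\). Then \eqref{eq:general} has a unique convex solution \(u\in C^\infty(\overline\Om)\) with \(u=\underline u\) on \(\bd\Om\), and \(u\ge\underline u\). If \(F=f(x)\), every smooth boundary value admits a solution.
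\end{theorem}

We use two basic properties of Alexandrov solutions \cite[Chapter~1]{Gutierrez}. They are preserved under locally uniform limits. They also obey the comparison principle: if \(u,v\) are convex and continuous on the closure of a bounded convex domain, \(\det D^2v\ge\det D^2u\), and \(v\le u\) on the boundary, then \(v\le u\). The next theorem is needed only in Section~\ref{sec:instability}. Parts (a)--(c) can also be found in \cite{Figalli}.

\begin{theorem}\label{thm:interior}
Let \(v\) be an Alexandrov solution of \(\det D^2v=f\) in a bounded convex open set \(U\), where \(L^{-1}\le f\le L\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{\cite{CaffarelliLoc}} If the set where \(v\) equals a supporting affine function has more than one point, then it has no extreme point in \(U\).
\item \textup{\cite{Alexandrov}} If \(n=2\), then \(v\) is strictly convex.
\item \textup{\cite{CaffarelliW2p}} If \(B_1\subset U\subset B_n\), \(v=0\) on \(\bd U\), and \(\|f\|_{C^{0,1/2}}\le L\), then the \(C^{2,1/2}\) norm of \(v\) on \(\{v\le\frac12\min v\}\) is at most \(C(n,L)\).
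\item \textup{\cite[Theorem~1.1]{WY}} If \(n=2\), \(f=1\), and \(v\) is smooth on \(B_r(x)\subset U\), then \(|D^2v(x)|\le C\exp(Cr^{-1}\sup_{B_r(x)}|\nabla v|)\), with an absolute constant \(C\).
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:forward}
Let \(g\in C^\infty(\bd\Om)\). For \(f_1,f_2\in\cF\),
\begin{equation}\label{eq:forward-Lip}
    \|u_g^{f_1}-u_g^{f_2}\|_{L^\infty}
    +\|\DN_{f_1}(g)-\DN_{f_2}(g)\|_{L^\infty}
    \le C(\Om)\|f_1^{1/n}-f_2^{1/n}\|_{L^\infty}.
\end{equation}
Moreover, for each \(x\in\bd\Om\), the map \(\sigma\mapsto\DN_{\sigma^n}(g)(x)\) is convex on \(\cF\).
\end{lemma}

\begin{proof}
The function \(\det^{1/n}\) is superadditive on nonnegative matrices. With \(c=\|f_1^{1/n}-f_2^{1/n}\|_{L^\infty}\), comparison therefore gives \(u_g^{f_1}+c\rho\le u_g^{f_2}\). By symmetry \(|u_g^{f_1}-u_g^{f_2}|\le c|\rho|\), which implies \eqref{eq:forward-Lip}.

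Let \(\sigma_\tau=(1-\tau)\sigma_0+\tau\sigma_1\), \(0\le\tau\le1\), and let \(u_\tau\) be the solution with source \(\sigma_\tau^n\). The same argument gives \((1-\tau)u_0+\tau u_1\le u_\tau\), with equality on \(\bd\Om\). The outward normal derivatives satisfy the opposite inequality.
\end{proof}

\section{Pogorelov boundary data and the chordwise equation}\label{sec:data}

In this section we define the boundary values used for stability and identify the quantity that they measure.

\subsection{The transverse profile}

\begin{lemma}\label{lem:profile}
There is a smooth radial convex function \(\Phi\ge0\) on \(\R^{n-1}\) with
\[
    \det D^2\Phi=1+\Phi,\qquad\Phi(0)=0 .
\]
It satisfies
\begin{gather}
    \nabla\Phi\otimes\nabla\Phi\le n\Phi D^2\Phi,
    \qquad
    |\nabla\Phi|^2\le n\Phi(1+\Phi),\label{eq:Phi-upper}\\
    D^2\Phi\ge c(1+|\nabla\Phi|)^{2/n}\Id .\label{eq:Phi-lower}
\end{gather}
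If \(n\ge3\), then also \(|P|\le C|\nabla\Phi(P)|^{1-2/n}\).
\end{lemma}

\begin{proof}
For \(n=2\), take \(\Phi(P)=\cosh P-1\). Let \(n\ge3\). In the variable \(r=|P|\), the equation is
\begin{equation}\label{eq:radial}
    \Phi''(\Phi')^{n-2}=(1+\Phi)r^{n-2}.
\end{equation}
Writing \(\Phi=G(r^2/2)\) turns it into
\[
    G'(z)^{n-1}=(n-1)\int_0^1\bigl(1+G(\tau^2z)\bigr)\tau^{n-2}\,d\tau,
    \qquad G(0)=0,\quad G'(0)=1 .
\]
This is solved by contraction among bounded holomorphic functions on a small disk. We continue the solution by \eqref{eq:radial}. It is increasing, so the integral equation gives \(1\le\Phi'/r\le(1+\Phi)^{1/(n-1)}\). Thus the solution exists for all \(r\), and \eqref{eq:radial} yields
\[
    1\le\Phi'/r\le\Phi''\le1+\Phi .
\]

Integrating \(((\Phi')^n)'=n\Phi'(1+\Phi)r^{n-2}\), we get \((\Phi')^n\le n\Phi(1+\Phi)r^{n-2}\). By \eqref{eq:radial} this says \((\Phi')^2\le n\Phi\Phi''\), and \eqref{eq:Phi-upper} follows. Consequently
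\[
    (\Phi'')^2(\Phi')^{n-2}\ge\Phi\Phi''r^{n-2}\ge n^{-1}(\Phi')^2r^{n-2}.
\]
Hence \(\Phi''(\Phi')^{(n-4)/2}\ge n^{-1/2}r^{(n-2)/2}\), and integration gives \(r\le C(\Phi')^{1-2/n}\). The least eigenvalue \(\Phi'/r\) of \(D^2\Phi\) is therefore at least \(\max\{1,c(\Phi')^{2/n}\}\).
\end{proof}

\subsection{Chord geometry and boundary values}

Let \(\gamma\) be an oriented line meeting \(\Om\), with unit direction \(\omega\). Let \(x_\gamma\in\bd\Om\) be its exit point and \(\ell\) the length of \(\gamma\cap\Om\). When \(\gamma\) is fixed, we put the origin at \(x_\gamma\) and write \(x=y+s\omega=(y,s)\), with \(y\in\omega^\perp\cong\R^{n-1}\). The chord is \(\{y=0,\ -\ell<s<0\}\). On \(\overline\Om\), the variable \(s\) lies in \(I=[-\diam\Om,\diam\Om]\).

Let \(\varphi\) be the Legendre transform of \(\Phi\). For \(t>0\) and \(0<h\le1\), define
\begin{equation}\label{eq:psi}
    \psi(x)=\psi_{t,h,\gamma}(x)=t\,h^{a}\varphi(y/h),
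    \qquad a=2-\frac2n .
\end{equation}
This function is smooth and convex, and \(\psi\) and \(\nabla\psi\) vanish on \(\gamma\). By \eqref{eq:Phi-lower}, \(|D^2\psi|\le Ct(h+|y|)^{-2/n}\). Integrating along segments gives
\begin{equation}\label{eq:psi-norm}
    \|\psi\|_{C^{1,1-2/n}(\overline\Om)}\le Ct\quad(n\ge3),
    \qquad
    \|\psi\|_{C^1(\overline\Om)}\le Ct\log\frac2h\quad(n=2),
\end{equation}
with \(C=C(\Om)\). We also write \(\psi\) for the restriction to \(\bd\Om\).

\subsection{The chordwise equation}

For \(q\in C(I;\mathbb C)\) and \(\mu\in\mathbb C\), consider
\begin{equation}\label{eq:ODE}
    k''+\mu\,q\,k^{n-1}=0\quad\text{on }I,
    \qquad k(-\ell)=k(0)=1 .
\end{equation}

\begin{lemma}\label{lem:ODE}
There are \(\mu_0,C>0\), depending only on \(\Om\), such that for \(|\mu|<\mu_0\) and \(\|q\|_{L^\infty}<2\) the problem \eqref{eq:ODE} has a unique solution with \(|k-1|\le1/4\). It satisfies \(\|k-1\|_{C^2(I)}\le C|\mu|\) and \(k'(0)=-\mu S_\gamma(\mu,q)\), where
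\begin{equation}\label{eq:S}
    S_\gamma(\mu,q)=\int_{-\ell}^0\Bigl(1+\frac s\ell\Bigr)q(s)k(s)^{n-1}\,ds .
\end{equation}
The function \(S_\gamma\) is holomorphic in \((\mu,q)\). For \(\|q\|_{L^\infty}\le1\), it and its first two derivatives in \(q\) are bounded by \(C\).
\end{lemma}

\begin{proof}
If \(w(-\ell)=w(0)=0\), then \(w'\) has a zero, so \(\|w\|_{C^2(I)}\le C\|w''\|_{L^\infty(I)}\) uniformly in \(\ell\). For complex \(w\), apply this to the real and imaginary parts. The contraction principle now gives \(k\), its bound, and its holomorphic dependence on \((\mu,q)\). The formula for \(k'(0)\) follows from \(\int_{-\ell}^0(s+\ell)k''\,ds=\ell k'(0)\). The last assertion follows from Cauchy's estimates.
\end{proof}

\subsection{The boundary asymptotic}

Let \(W(P,s)\) be of class \(C^2\) and uniformly convex in \(P\in\R^{n-1}\). Its partial Legendre transform is \(W^*(Y,s)=\sup_P\{P\cdot Y-W(P,s)\}\). At \(Y=\nabla_PW(P,s)\) we have \(\nabla_YW^*=P\) and \(\partial_sW^*=-\partial_sW\). Differentiating again shows that \(D_Y^2W^*=(D_P^2W)^{-1}\), and that the Schur complement of this block in \(D^2W^*\) is \(-\partial_s^2W\). Since \(an=2(n-1)\),
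\begin{equation}\label{eq:Legendre}
    \det D_x^2\bigl[t\,h^aW^*(y/h,s)\bigr]
    =-t^n\,\frac{\partial_s^2W}{\det D_P^2W}.
\end{equation}
Take \(W=k(s)(1+\Phi(P))-1\), where \(k\) solves \eqref{eq:ODE} with \(\mu=t^{-n}\). The right side of \eqref{eq:Legendre} is then \(q(s)\), for every \(h\). We obtain an exact solution which equals \(\psi\) on the hyperplanes \(s=-\ell\) and \(s=0\), and whose \(s\)-derivative at \(x_\gamma\) is \(t^{1-n}h^aS_\gamma(t^{-n},q)\). The next theorem shows that this formula remains accurate on \(\Om\), and for sources that also depend on \(y\).

\begin{theorem}\label{thm:asymptotic}
There are \(t_0,C_0\), depending only on \(\Om\), with \(2t_0^{-n}<\mu_0\) and the following property. Let \(t\ge t_0\) and \(0<h\le\eta\le1\), and let \(q:I\to[0,1]\) have Lipschitz constant at most \(\eta/h\). Let \(u\in C^2(\overline\Om)\) be convex. Suppose that \(u\ge\psi_{t,h,\gamma}\) on \(\bd\Om\), with equality where \(|y|\le h/\eta\), and that
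\begin{equation}\label{eq:source-hyp}
    |\det D^2u(y,s)-q(s)|\le\min\{1,\eta(1+|y|/h)\}
\end{equation}
in \(\Om\). Then
\begin{equation}\label{eq:asymptotic}
    \bigl|t^{n-1}h^{-a}(\omega\cdot\nu)\,\partial_\nu u(x_\gamma)-S_\gamma(t^{-n},q)\bigr|
    \le C_0\eta .
\end{equation}
If \(n\ge3\) and \(\det D^2u\le1\) in \(\Om\), it suffices to assume \eqref{eq:source-hyp} at the points where
\begin{equation}\label{eq:small-jet}
    |u|+|\nabla u|\le C_0t(h+|y|)^{1-2/n}.
\end{equation}
\end{theorem}

The constants are uniform over all lines, including nearly tangent ones.

\section{Proof of the boundary asymptotic}\label{sec:asymptotic}

We perturb the exact solution above into a lower and an upper barrier, both of which touch \(u\) at \(x_\gamma\). Throughout this section \(\mu=t^{-n}\), \(Y=y/h\), and \(k\) solves \eqref{eq:ODE}. Constants \(c,C\) depend only on \(\Om\). We first choose a large constant \(A\), and then take \(t_0\) so large that \(A\mu\) is small. The constants in Lemmas~\ref{lem:det} and~\ref{lem:boundary} and their proofs do not depend on \(A\).

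\subsection{Construction of the barriers}

For \(z\ge0\), set
\[
    e(z)=\frac{\eta(1+z)}{1+\eta z},
    \qquad H(z)=z\,e(z).
\]
Then \(e'=\eta(1-\eta)(1+\eta z)^{-2}\) and \(H''=2\eta(1-\eta)(1+\eta z)^{-3}\), and \(e\le2\eta\) on \([0,1]\). It follows that
\begin{equation}\label{eq:e}
\begin{gathered}
    \eta\le e\le1,\qquad e\ge\tfrac12\min\{1,\eta(1+z)\},
    \qquad H+\eta\ge\tfrac12(1+z)e,\\
    0\le H'\le2e,\qquad 0\le zH''\le2e .
\end{gathered}
\end{equation}
Below, \(e\) and \(H\) are always evaluated at \(\Phi=\Phi(P)\). From \eqref{eq:Phi-upper} and \eqref{eq:e},
\begin{equation}\label{eq:H-Hessian}
    0\le D^2(H\circ\Phi)\le(2n+2)\,e\,D^2\Phi .
\end{equation}
If \((y,s)\in\overline\Om\) and \(|Y|\le2|\nabla\Phi(P)|\), the same inequalities and \(h\le\eta\) give
\begin{equation}\label{eq:Y-e}
    |Y|^2\le4n\Phi(1+\Phi),
    \qquad
    |y|+\min\{1,\eta(1+|Y|)\}\le Ce .
\end{equation}

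Next we correct for the tilt of \(\bd\Om\) at \(x_\gamma\).

\begin{lemma}\label{lem:tilt}
There is \(\xi\in\omega^\perp\), with \(|\xi|\le C\mu\), such that for all \(x=(y,s)\in\bd\Om\),
\[
    |1-k(s)|\le C\mu|y|,
    \qquad
    |1-k(s)+\xi\cdot y|\le C\mu\eta|Y||x| .
\]
\end{lemma}

\begin{proof}
A function \(w\in C^2(I)\) that vanishes at \(-\ell\) and \(0\) satisfies the divided difference formula
\[
    w(s)=s(s+\ell)\int_{\{\tau_1,\tau_2\ge0,\ \tau_1+\tau_2\le1\}}w''(\tau_1s-\tau_2\ell)\,d\tau .
\]
Apply this to \(1-k\) and to \(\rho(0,\cdot)\). For the latter the integral is at least \(1/2\). Hence \(1-k(s)=\zeta(s)\rho(0,s)\), where \(|\zeta|\le C\mu\) and \(\zeta\) has Lipschitz constant at most \(C\mu\eta/h\). On \(\bd\Om\) we have \(\rho(y,s)=0\), so
\[
    1-k(s)=-\zeta(s)\int_0^1\nabla_y\rho(\tau y,s)\cdot y\,d\tau .
\]
Both estimates follow, with \(\xi=\zeta(0)\nabla_y\rho(0)\).
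\end{proof}

Define
\[
    J(s)=1+\tfrac12\bigl((\diam\Om)^2-s^2\bigr),
    \qquad
    b(x)=-3\nabla\rho(0)\cdot x-\tfrac12s^2 .
\]
Then \(1\le J\le C\) on \(I\), and \(J''=\partial_s^2b=-1\). On \(\overline\Om\) we have \(0\ge\rho(x)\ge\nabla\rho(0)\cdot x+|x|^2/2\), so \(b(x)\ge|x|^2\). Put
\[
    W_\pm(P,s)=k(s)\Phi(P)\pm A\mu J(s)H(\Phi(P)).
\]
When \(A\mu\) is small, \eqref{eq:H-Hessian} shows that
\begin{equation}\label{eq:W-Hessian}
    \tfrac12D^2\Phi\le D_P^2W_\pm\le2D^2\Phi,
    \qquad
    |\det D_P^2W_\pm-k^{n-1}(1+\Phi)|\le CA\mu\,e\,(1+\Phi).
\end{equation}
These functions are radial in \(P\), so we also have
\begin{equation}\label{eq:W-gradient}
    \tfrac12|\nabla\Phi|\le|\nabla_PW_\pm|\le2|\nabla\Phi| .
\end{equation}
The barriers are the \(C^2\) functions
\begin{equation}\label{eq:barriers}
    v_\pm(x)=t\,h^a\bigl[W_\pm^*(Y,s)+1-k(s)+\xi\cdot y\mp A\mu\eta\,b(x)\bigr].
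\end{equation}
Here \(v_+\) will be the lower barrier and \(v_-\) the upper one.

\subsection{The determinant inequalities}

\begin{lemma}\label{lem:det}
If \(A\) is large and \(A\mu\) is small, then in \(\Om\)
\[
    \pm\bigl(\det D^2v_\pm-q(s)\bigr)>\min\{1,\eta(1+|Y|)\},
    \qquad D^2v_+>0 .
\]
\end{lemma}

\begin{proof}
Let \(P\) be determined by \(\nabla_PW_\pm(P,s)=Y\). The terms added to \(W_\pm^*\) in \eqref{eq:barriers} are either affine or functions of \(s\) alone. Thus \eqref{eq:Legendre} and \eqref{eq:ODE} give
\[
    \det D^2v_\pm=\frac{q\,k^{n-1}(1+\Phi)\pm A(H+\eta)}{\det D_P^2W_\pm}.
\]
By \eqref{eq:e} and \eqref{eq:W-Hessian},
\[
    \pm(\det D^2v_\pm-q)
    \ge\frac{A(\frac12-C\mu)\,e\,(1+\Phi)}{2^{n-1}(1+\Phi)}
    \ge2^{-n-1}Ae .
\]
The first assertion follows from \eqref{eq:Y-e}, which applies by \eqref{eq:W-gradient}. The second holds because \(D_y^2v_+>0\) and \(\det D^2v_+>0\).
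\end{proof}

\subsection{The boundary inequalities}

\begin{lemma}\label{lem:boundary}
If \(A\) is large and \(A\mu\) is small, then \(v_+\le\psi\le v_-\) on \(\bd\Om\) and on \(\overline\Om\cap\{|y|\ge h/\eta\}\).
\end{lemma}

\begin{proof}
Let \(x\) belong to one of these sets, and let \(P\) satisfy \(|Y|\le2|\nabla\Phi(P)|\). We claim that
\begin{equation}\label{eq:boundary-claim}
    |1-k(s)|\Phi+|1-k(s)+\xi\cdot y|\le C\mu\bigl(H+\eta|x|^2\bigr).
\end{equation}
If \(|y|\ge h/\eta\), then \(|Y|\ge1/\eta\ge1\). By \eqref{eq:Y-e} we have \(\Phi\ge c\) and \(e\ge c\), so \(H\ge c(1+\Phi)\), and the claim follows.

If \(x\in\bd\Om\), we use Lemma~\ref{lem:tilt} and \eqref{eq:Y-e}. The first term in \eqref{eq:boundary-claim} is at most \(C\mu e\Phi=C\mu H\). When \(\Phi\ge1\), the second term is at most \(C\mu|y|\le C\mu e\le C\mu H\). When \(\Phi\le1\), it is at most \(C\mu\eta(|Y|^2+|x|^2)\), and \(\eta|Y|^2\le8n\eta\Phi\le8nH\). This proves \eqref{eq:boundary-claim}.

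Choose \(P\) with \(\nabla_PW_+(P,s)=Y\). Since \(P\cdot Y\le\varphi(Y)+\Phi(P)\),
\[
    W_+^*(Y,s)=P\cdot Y-W_+(P,s)\le\varphi(Y)+(1-k)\Phi-A\mu H .
\]
For the other barrier, choose \(P\) with \(\nabla\Phi(P)=Y\). Then
\[
    W_-^*(Y,s)\ge P\cdot Y-W_-(P,s)\ge\varphi(Y)+(1-k)\Phi+A\mu H .
\]
Both choices are allowed in \eqref{eq:boundary-claim}. Using \(b\ge|x|^2\), we obtain
\[
    \pm(v_\pm-\psi)\le t\,h^a(C-A)\mu\bigl(H+\eta|x|^2\bigr)\le0 .\qedhere
\]
\end{proof}

\subsection{Comparison and the normal derivative}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Fix \(A\) and \(t_0\) so that the two preceding lemmas hold. Suppose that \(v_+-u\) has a positive maximum on \(\overline\Om\). By Lemma~\ref{lem:boundary} it is attained in \(\Om\), and there \(0<D^2v_+\le D^2u\). Hence \(\det D^2v_+\le\det D^2u\) at that point, contrary to Lemma~\ref{lem:det} and \eqref{eq:source-hyp}. Therefore \(v_+\le u\).

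Let \(\Om'=\Om\cap\{|y|<h/\eta\}\). The function \(\psi\) is constant on chords parallel to \(\gamma\), so convexity gives \(u\le\psi\) on \(\overline{\Om'}\). By Lemma~\ref{lem:boundary}, \(u\le v_-\) on \(\bd\Om'\). At a positive interior maximum of \(u-v_-\) we would have \(0\le D^2u\le D^2v_-\), which again contradicts Lemma~\ref{lem:det} and \eqref{eq:source-hyp}. Therefore \(u\le v_-\) in \(\Om'\).

Since \(W_\pm^*(0,s)=0\), the two bounds give
\[
    \bigl|t^{-1}h^{-a}u(0,s)-(1-k(s))\bigr|\le A\mu\eta\,b(0,s)\le C\mu\eta|s|,
    \qquad -\ell\le s\le0 .
\]
Divide by \(\mu|s|\) and let \(s\to0\). The tangential gradient of \(u\) vanishes at \(x_\gamma\), so \(\partial_su=(\omega\cdot\nu)\partial_\nu u\) there. Together with Lemma~\ref{lem:ODE}, this proves \eqref{eq:asymptotic}.

Finally, let \(n\ge3\) and \(\det D^2u\le1\). If \(\nabla_PW_\pm(P,s)=Y\), then Lemma~\ref{lem:profile} and \eqref{eq:W-gradient} give \(|P|\le C|Y|^{a-1}\) and \(\Phi(P)\le|P||\nabla\Phi(P)|\le C|Y|^a\). Also \(0\le W_\pm^*\le|P||Y|\), \(\nabla_YW_\pm^*=P\), and \(|\partial_sW_\pm^*|\le C\Phi\). Hence
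\begin{equation}\label{eq:barrier-jet}
    |\psi|+|v_\pm|+|\nabla v_\pm|\le Ct(h+|y|)^{1-2/n}\quad\text{in }\Om .
\end{equation}
With \(\eta\) replaced by \(1\), condition \eqref{eq:source-hyp} holds everywhere. Thus \(u\ge\widetilde v_+\), where \(\widetilde v_+\) is the lower barrier for \(\eta=1\); it also satisfies \eqref{eq:barrier-jet}. The argument above used \eqref{eq:source-hyp} only at two maximum points. At the first, \(\nabla u=\nabla v_+\) and \(\widetilde v_+\le u\le v_+\). At the second, \(\nabla u=\nabla v_-\) and \(v_-\le u\le\psi\). By \eqref{eq:barrier-jet}, both points satisfy \eqref{eq:small-jet} when \(C_0\) is large.
\end{proof}

\section{From boundary asymptotics to X-ray estimates}\label{sec:xray}

Let \(\Pi\) be the nearest point projection onto \(\overline\Om\). For \(f\in C(\overline\Om)\), we write \(S_\gamma(\mu,f)\) for \(S_\gamma(\mu,q)\) with \(q(s)=f(\Pi(0,s))\). If \(f\) has Lipschitz constant \(L\), so does \(q\), and \(|f(y,s)-q(s)|\le L|y|\) in \(\Om\).

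Fix \(0<r_0\le1\). We say that \(g\in C^\infty(\bd\Om)\) is \emph{of type} \((t,h,\gamma)\) if, after a constant is added to \(g\), one has \(g\ge\psi_{t,h,\gamma}\), with equality where \(|y|\le r_0\). Adding a constant does not change \(\DN_f(g)\).

\subsection{An error estimate for the difference of two sources}

The error in \eqref{eq:asymptotic} does not decrease when two sources approach each other. Convexity in the source lets us replace it by one that does.

\begin{proposition}\label{prop:relative}
Let \(f_1,f_2\in\cF(\frac12,L)\), \(t_0\le t\le2t_0\), and \(0<h\le1\). If \(g\) is of type \((t,h,\gamma)\), then
\begin{multline*}
    |S_\gamma(t^{-n},f_1)-S_\gamma(t^{-n},f_2)|\\
    \le Ch^{-2}|\DN_{f_1}(g)(x_\gamma)-\DN_{f_2}(g)(x_\gamma)|
    +Ch^{1/2}\|f_1-f_2\|_{C^1},
\end{multline*}
where \(C=C(\Om,L,r_0)\).
\end{proposition}

\begin{proof}
Let \(E=\|f_1-f_2\|_{C^1}\), which we may assume positive. By Lemma~\ref{lem:ODE} the left side is at most \(CE\), so we may also assume that \(h\) is small. Put
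\[
    \sigma_\tau=f_1^{1/n}+\tau\bigl(f_2^{1/n}-f_1^{1/n}\bigr),
    \qquad T=h^{1/2}/E .
\]
Then \(\|\sigma_\tau-\sigma_0\|_{C^1}\le C|\tau|E\). For \(\tau\in[0,1]\cup[-T,T]\), the sources \(\sigma_\tau^n\) therefore belong to \(\cF\), are at most one, and have Lipschitz constants at most \(L'=L'(\Om,L)\). On this interval define
\[
    N(\tau)=t^{n-1}h^{-a}(\omega\cdot\nu)\DN_{\sigma_\tau^n}(g)(x_\gamma),
    \qquad
    Z(\tau)=S_\gamma(t^{-n},\sigma_\tau^n).
\]
Theorem~\ref{thm:asymptotic}, with \(\eta=h\max\{L',1/r_0\}\), gives \(|N-Z|\le Ch\). Lemma~\ref{lem:ODE} gives \(|Z''|\le CE^2\), and \(N\) is convex by Lemma~\ref{lem:forward}. Since \(a\le2\), it is enough to show that
\begin{equation}\label{eq:NZ}
    N(1)-N(0)=Z(1)-Z(0)+O(h^{1/2}E).
\end{equation}
If \(T\le1\), this holds because \(h\le h^{1/2}E\). If \(T>1\), convexity gives
\[
    \frac{N(0)-N(-T)}T\le N(1)-N(0)\le\frac{N(T)-N(0)}T .
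\]
Both quotients equal \(Z'(0)+O(TE^2+h/T)=Z'(0)+O(h^{1/2}E)\). Moreover \(Z(1)-Z(0)=Z'(0)+O(E^2)\) and \(E<h^{1/2}\). This proves \eqref{eq:NZ}.
\end{proof}

\subsection{Continuation in the amplitude}

\begin{lemma}\label{lem:continuation}
There is \(\vartheta=\vartheta(n)\in(0,1)\) with the following property. Let \(f_1,f_2:\overline\Om\to[0,1]\) be continuous. Suppose that \(|S_\gamma(t^{-n},f_1)-S_\gamma(t^{-n},f_2)|\le\varepsilon\) for all \(t\in[t_0,2t_0]\) and for both orientations of a line \(\gamma\). Then
\[
    \Bigl|\int_{\gamma\cap\Om}(f_1-f_2)\,ds\Bigr|
    \le C(\Om)\,\varepsilon^\vartheta\|f_1-f_2\|_{L^\infty}^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ODE}, \(G(z)=S_\gamma(t_0^{-n}z,f_1)-S_\gamma(t_0^{-n}z,f_2)\) is holomorphic in \(|z|<2\), and \(|G|\le C\|f_1-f_2\|_{L^\infty}\) there. On \([2^{-n},1]\) we have \(|G|\le\varepsilon\). Let \(\vartheta\) be the harmonic measure at \(0\) of this segment in the slit disk. The two-constants theorem \cite[Section~4.3]{Ransford} gives \(|G(0)|\le C\varepsilon^\vartheta\|f_1-f_2\|_{L^\infty}^{1-\vartheta}\). At \(\mu=0\) we have \(k=1\), and the weights in \eqref{eq:S} for the two orientations add up to one.
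\end{proof}

\subsection{Stability of the X-ray transform}

\begin{lemma}\label{lem:inversion}
Let \(U\subset\R^n\) be bounded, open, and convex, and let \(\Theta\) be a set of unit vectors meeting every hyperplane through the origin. Let \(w\in C^1(\overline U)\), and let \(X\) be the supremum of \(|\int_{\gamma\cap U}w\,ds|\) over lines with direction in \(\Theta\). Then
\[
    \|w\|_{L^\infty(U)}\le C(U)\,X^{\frac1{n+1}}\|w\|_{C^1(\overline U)}^{\frac n{n+1}} .
\]
\end{lemma}

\begin{proof}
Extend \(w\) by zero. Every frequency is orthogonal to some direction in \(\Theta\), so the Fourier slice identity \cite{Natterer} gives \(\|\widehat w\|_{L^\infty}\le CX\). If \(\chi_r\) is a standard mollifier of radius \(r\), then \(\|\chi_r*w\|_{L^\infty}\le Cr^{-n}X\). By convexity, for \(0<r\le c\) every point of \(U\) is within distance \(Cr\) of a ball of radius \(r\) contained in \(U\). Hence
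\[
    \|w\|_{L^\infty}\le C\bigl(r^{-n}X+r\|w\|_{C^1}\bigr).
\]
This is trivially true for \(r>c\) as well, and we minimize over \(r\).
\end{proof}

\section{Proof of stability}\label{sec:stability}

We first prove an estimate that uses only the boundary values \eqref{eq:psi}, with one point measurement for each.

\begin{theorem}\label{thm:restricted}
Let \(n\ge2\) and \(f_1,f_2\in\cF(\frac12,L)\). Set
\[
    \delta_h=\sup_{\gamma,\ t_0\le t\le2t_0}
    \bigl|\DN_{f_1}(\psi_{t,h,\gamma})(x_\gamma)-\DN_{f_2}(\psi_{t,h,\gamma})(x_\gamma)\bigr| .
\]
There is \(\kappa=\kappa(n)>0\) such that, for all \(0<h\le1\) and all integers \(m\ge1\),
\begin{equation}\label{eq:restricted}
    \|f_1-f_2\|_{L^\infty}
    \le C(\Om,L,m)\bigl(h^{-3}\delta_h+h^{3m/\kappa}\|f_1-f_2\|_{C^m}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let \(w=f_1-f_2\) and \(\beta_0=\vartheta/(n+1)\). Proposition~\ref{prop:relative} and Lemmas~\ref{lem:continuation} and~\ref{lem:inversion} give
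\begin{equation}\label{eq:basic}
    \|w\|_{L^\infty}\le C\bigl(h^{-2}\delta_h+h^{1/2}\|w\|_{C^1}\bigr)^{\beta_0}\|w\|_{C^1}^{1-\beta_0}.
\end{equation}
By Young's inequality,
\[
    \|w\|_{L^\infty}\le C_1\bigl(h^{-3}\delta_h+h^{\beta_0/2}\|w\|_{C^1}\bigr).
\]
Insert the interpolation inequality \(\|w\|_{C^1}\le C_2(r^{-1}\|w\|_{L^\infty}+r^{m-1}\|w\|_{C^m})\), valid for all \(r>0\), with \(r=2C_1C_2h^{\beta_0/2}\). The term containing \(\|w\|_{L^\infty}\) is absorbed on the left. This gives \eqref{eq:restricted} with \(\kappa=6/\beta_0\).
\end{proof}

Since \(u_{cg}^{c^nf}=c\,u_g^f\) for \(c>0\), we may assume in the next two proofs that \(\lambda=1/2\).

\begin{proof}[Proof of Theorems~\ref{thm:main}\textup{(i)} and~\ref{thm:plane}\textup{(i)}]
Assume \(f_1\ne f_2\), and define \(h_*\ge0\) by
\[
    h_*^{3(m+\kappa)/\kappa}=\delta_\cG(f_1,f_2)/\|f_1-f_2\|_{C^m}.
\]
If \(h_*\ge1\), the estimates are trivial. Let \(h_*<1\). For \(n\ge3\), \eqref{eq:psi-norm} shows that \(\cG\) contains all the boundary values in Theorem~\ref{thm:restricted}, provided \(M_1\) is large. Thus \(\delta_h\le\delta_\cG(f_1,f_2)\) for every \(h\), and \eqref{eq:main} follows on letting \(h\) decrease to \(h_*\) in \eqref{eq:restricted}.

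For \(n=2\), \eqref{eq:psi-norm} gives \(\delta_h\le\delta_\cG(f_1,f_2)\) whenever \(2e^{-cM}\le h\le1\). Take \(h=\max\{h_*,2e^{-cM}\}\). If this number exceeds one, the estimate is again trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}\textup{(i)}]
We may assume \(\varepsilon\le1\). Choose \(\chi\in C_c^\infty(\Gamma)\), with \(0\le\chi\le1\) and \(\chi=1\) where \(x_n\ge\varepsilon/2\). Let \(C_1\) be an upper bound on \(\overline\Om\) for all \(\psi_{t,h,\gamma}\) with \(t\le2t_0\). If \(\gamma\) is orthogonal to the \(x_n\)-axis and meets \(U=\Om\cap\{x_n>\varepsilon\}\), then \(x_\gamma\in\Gamma\), and
\[
    g=\chi\,(\psi_{t,h,\gamma}-C_1)
\]
is of type \((t,h,\gamma)\) with \(r_0=\varepsilon/2\). These functions are supported in \(\Gamma\) and bounded in \(C^{1,1-2/n}\). Since \(n\ge3\), the directions orthogonal to the \(x_n\)-axis satisfy the hypothesis of Lemma~\ref{lem:inversion}. We therefore obtain \eqref{eq:basic}, with \(\|w\|_{L^\infty(U)}\) on the left and with the supremum \(\delta\) of the partial measurements in place of \(\delta_h\). If \(\delta<1\), let \(h\) decrease to \(\delta^{2/5}\). This proves the estimate with \(\beta=\beta_0/5\). For \(\delta\ge1\) it is trivial.
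\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:psi-norm}, there is \(R_0=R_0(\Om)\) that bounds both \(\|\psi\|_{C^{1,1-2/n}(\bd\Om)}\) and \(\sup_\Om(|\psi|+|\rho|)+\sup_\Om(|\nabla\psi|+|\nabla\rho|)\) for all \(\psi=\psi_{t,h,\gamma}\) with \(t_0\le t\le2t_0\). Set \(c_\Om=R_0^{-n}\). Replacing \(u\) by \(R_0(u-u_*)/R\), we may assume that \(u_*=0\), \(R=R_0\), and \(F_j\le1\) on \(\mathcal U\). Let \(\cG\) consist of these functions \(\psi\).

The first jet of \(\psi+\rho\) lies in \(\mathcal U\), and \(\det D^2(\psi+\rho)\ge1\). Theorem~\ref{thm:CNS} therefore gives a unique solution \(u\ge\psi+\rho\) for \(F_j\) with boundary value \(\psi\). Convexity along chords gives \(u\le\psi\). Hence \(|\nabla u|\le|\nabla\psi|+|\nabla\rho|\) on \(\bd\Om\), where \(|\nabla u|\) attains its maximum. Thus the first jet of \(u\) lies in \(\mathcal U\), and \(\det D^2u\le1\).

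Put \(f_j(x)=F_j(x,0,0)\) and \(q(s)=f_j(\Pi(0,s))\). At points satisfying \eqref{eq:small-jet},
\[
    |F_j(x,u,\nabla u)-q(s)|\le C(h+|y|)^{1-2/n}\le Ch^{1-2/n}(1+|y|/h).
\]
For small \(h\), Theorem~\ref{thm:asymptotic} applies with \(\eta=Ch^{1-2/n}\). Writing \(\delta=\delta_\cG(F_1,F_2)\), we find
\[
    |S_\gamma(t^{-n},f_1)-S_\gamma(t^{-n},f_2)|\le C\bigl(h^{-2}\delta+h^{1-2/n}\bigr).
\]
After enlarging \(C\), this holds for all \(h\le1\). We may assume \(\delta<1\) and let \(h\) decrease to \(\delta^{1/3}\). Lemmas~\ref{lem:continuation} and~\ref{lem:inversion} then complete the proof.
\end{proof}

\section{Proof of instability}\label{sec:instability}

\subsection{Rotating an oscillatory perturbation}

Let \(f_0\) be a polynomial that is positive on \(\overline\Om\). Fix a ball \(B_{8r}\Subset\Om\), and take its center as the origin. Let \(R_\theta\) be rotation by the angle \(\theta\) in the \(x_1x_2\)-plane. For \(K\ge2\), let \(\cG_K\) be the set of \(g\in\cB(K)\) for which \(u_0=u_g^{f_0}\) satisfies
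\begin{equation}\label{eq:SC}
    u_0(x+\xi)+u_0(x-\xi)-2u_0(x)\ge K^{-1}
    \qquad\text{whenever }|x|\le5r,\ |\xi|=r .
\end{equation}

\begin{proposition}\label{prop:rotation}
There is \(A=A(\Om,f_0,r)\) with the following property. Let \(N\ge K^A\) be an integer, and let \(w\in C_c^\infty(B_r)\) satisfy \(\|w\|_{C^1}\le1\) and \(w\circ R_{\pi/N}=-w\). Then \(f_0\pm w\in\cF\), and
\[
    \delta_{\cG_K}(f_0+w,f_0-w)\le\exp(-N/K^A).
\]
\end{proposition}

\begin{proof}
In this proof, constants and exponents of \(K\) depend only on \(\Om,f_0,r\). The hypotheses give \(\|w\|_{L^\infty}\le C/N\), so \(f_0\pm w\ge\frac12\min_{\overline\Om}f_0\) when \(A\) is large. Fix \(g\in\cG_K\), and write \(u=u_g^{f_0+w}\) and \(B=B_{4r}\).

\emph{Interior estimates.} By \eqref{eq:forward-Lip}, \(u\) satisfies \eqref{eq:SC} with \(2K\) in place of \(K\). For \(x\in\overline B\) and \(|\xi|=r\), applying this at \(x+\xi\) gives
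\[
    u(x+2\xi)\ge2u(x+\xi)-u(x)+\frac1{2K}\ge u(x)+2\nabla u(x)\cdot\xi+\frac1{2K}.
\]
Hence the section of \(u\) at \(x\) of height \(1/(4K)\) lies in \(B_{2r}(x)\). Since \(|u|\le CK\) in \(\Om\), we have \(|\nabla u|\le CK\) in \(B_{7r}\). The section of half that height therefore contains \(B_{cK^{-2}}(x)\). Normalize the first section by John's lemma. The linear part of the normalizing map has norm at most \(CK^2\), and its inverse is bounded. Theorem~\ref{thm:interior}(c) now shows that \(\|u\|_{C^{2,1/2}(\overline B)}\) is bounded by a power of \(K\). By the equation, so is \(|(D^2u)^{-1}|\) on \(\overline B\).

Let \(\mathcal X\) be the space of complex \(C^{2,1/2}(\overline B)\) functions vanishing on \(\bd B\), and let \(\mathcal Y=C^{0,1/2}(\overline B;\mathbb C)\). The operator \(\mathcal Lz=\operatorname{tr}(\operatorname{cof}(D^2u)D^2z)\) is an isomorphism from \(\mathcal X\) to \(\mathcal Y\) \cite[Chapter~6]{GT}. Its inverse is also bounded by a power of \(K\). Indeed, a quadratic barrier gives such a bound in \(L^\infty\). In the Schauder estimate, the constants for frozen coefficients are polynomial in the ellipticity bounds, by a linear change of variables. It thus suffices to freeze the coefficients on balls whose radius is a negative power of \(K\).

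\emph{Holomorphic dependence on the angle.} We use a version of the parameter trick from analytic regularity theory; compare \cite{Angenent}. Choose a radial \(\zeta\in C_c^\infty(B_{2r})\) equal to one on \(B_r\), and set \(T_\theta(x)=R_{\theta\zeta(x)}x\). For real \(\theta\), this is a diffeomorphism of \(\overline B\) that preserves \(|x|\), with inverse \(T_{-\theta}\). Define
\[
    \mathcal H_\theta v=\bigl(D^2(v\circ T_\theta)\bigr)\circ T_{-\theta}.
\]
This is a matrix-valued differential operator of second order. Its coefficients, and the function \(f_0\circ T_{-\theta}\), are polynomials in \(\theta\), \(\cos(\theta\zeta)\), and \(\sin(\theta\zeta)\), with coefficients smooth in \(x\). Therefore
\[
    \mathcal E(z,\theta)=\det\mathcal H_\theta(u+z)-f_0\circ T_{-\theta}-w
\]
extends to a holomorphic map \(\mathcal X\times\mathbb C\to\mathcal Y\), and \(\mathcal E(0,0)=0\).

Write \(\mathcal E=\mathcal Lz+\mathcal R(z,\theta)\). If \(K_1\ge4\) is a sufficiently large power of \(K\), then \(\|\mathcal L^{-1}\|\le K_1\), \(D^2u\ge K_1^{-1}\Id\), and, for \(\|z\|,|\theta|\le1\),
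\[
    \|\mathcal R(0,\theta)\|\le K_1|\theta|,
    \qquad
    \|D_z\mathcal R(z,\theta)\|+\|\mathcal H_\theta(u+z)-D^2u\|_{L^\infty}
    \le K_1(|\theta|+\|z\|).
\]
For \(|\theta|<K_1^{-6}\), the map \(z\mapsto-\mathcal L^{-1}\mathcal R(z,\theta)\) is thus a contraction of the ball \(\|z\|\le K_1^{-3}\). Its fixed point \(z_\theta\) is holomorphic in \(\theta\) and real for real \(\theta\), and \(z_0=0\).

\emph{Periodicity.} For real \(\theta\), the preceding bounds show that \(U_\theta=(u+z_\theta)\circ T_\theta\) has positive Hessian. It solves
\[
    \det D^2U_\theta=f_0+w\circ R_\theta\quad\text{in }B,
    \qquad U_\theta=u\quad\text{on }\bd B .
\]
By the comparison principle, \(U_{\theta+2\pi/N}=U_\theta\) whenever both are defined. On the shell \(Q=\overline B\setminus B_{2r}\) we have \(U_\theta=u+z_\theta\). Hence \(z_\theta|_Q\) has period \(2\pi/N\), first for real \(\theta\) and then, by analytic continuation, for complex \(\theta\).

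Take \(A\) so large that \(N\ge4\pi K_1^6\). In the integral over \([0,2\pi/N]\) that defines the Fourier coefficient of \(e^{ijN\theta}\), we may shift the contour to \(\operatorname{Im}\theta=\pm K_1^{-6}/2\). The \(C^2(Q)\) norm of this coefficient is then at most \(K_1^{-3}\exp(-|j|NK_1^{-6}/2)\). The constant coefficient cancels in \(z_{\pi/N}-z_0\), so
\begin{equation}\label{eq:shell}
    \|z_{\pi/N}\|_{C^2(Q)}\le CK_1^{-3}\exp(-NK_1^{-6}/2).
\end{equation}

\emph{Gluing.} Choose \(\chi\in C_c^\infty(B)\) equal to one on \(B_{3r}\), and define \(\widetilde u=u+\chi(U_{\pi/N}-u)\) on \(\overline\Om\). It is smooth by interior elliptic regularity. Its Hessian is positive by \eqref{eq:shell}, provided \(K_1\) was chosen large. The source \(\widetilde f=\det D^2\widetilde u\) equals \(f_0-w\) in \(B_{3r}\) and outside \(B\). In the remaining shell,
\[
    |\widetilde f-(f_0-w)|\le K_1\|z_{\pi/N}\|_{C^2(Q)} .
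\]
Since \(\widetilde u=u\) near \(\bd\Om\), we have \(\DN_{\widetilde f}(g)=\DN_{f_0+w}(g)\). The proposition follows from \eqref{eq:shell} and from \eqref{eq:forward-Lip} applied to \(\widetilde f\) and \(f_0-w\).
\end{proof}

\subsection{Uniform strict convexity}

It remains to verify \eqref{eq:SC}. The following lemma is a local form of a known strict convexity criterion \cite{Urbas,CaffarelliLoc}. We include the standard argument.

\begin{lemma}\label{lem:strict}
Let \(v\) be an Alexandrov solution of \(\det D^2v=f\) in \(\Om\), with \(f\in\cF\), and let \(V\) be an open half-space. Suppose that \(v\) extends continuously to \(\overline\Om\cap V\), and that its boundary values on \(\bd\Om\cap V\) are locally \(C^{1,\alpha}\) for some \(\alpha>1-2/n\). Then \(v\) is strictly convex in \(\Om\cap V\).
\end{lemma}

\begin{proof}
Otherwise, after subtracting a supporting affine function, \(v\ge0\) and \(v\) vanishes on a segment through some \(x_0\in\Om\cap V\). The closure of \(\{v=0\}\) is a compact convex set meeting \(V\), so it has an extreme point \(x_1\in V\). By Theorem~\ref{thm:interior}(a), \(x_1\in\bd\Om\). The boundary values have a zero minimum at \(x_1\), so \(v\le C|x-x_1|^{1+\alpha}\) on \(\bd\Om\) near \(x_1\).

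For small \(\tau\), the convex set \(\{v<\tau\}\) therefore contains the open cone with vertex \(x_0\) over a boundary neighborhood of \(x_1\) of radius \(c\tau^{1/(1+\alpha)}\). Its volume is at least \(c\tau^{(n-1)/(1+\alpha)}\). On the other hand, comparison with a quadratic polynomial shows that every ellipsoid in this set has volume at most \(C\tau^{n/2}\). By John's lemma the set itself satisfies such a bound. Since \((n-1)/(1+\alpha)<n/2\), this is a contradiction as \(\tau\to0\).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}\textup{(ii)--(iii)}, \ref{thm:plane}\textup{(ii)}, and~\ref{thm:cap}\textup{(ii)}]
Let \(\cG\) be one of the sets in these statements, and assume \(\varepsilon\le1\). Choose a polynomial \(f_0\) with \(\|f_0-f_*\|_{C^m}\le\varepsilon/2\) and \(f_0\ge\frac12\min f_*\) on \(\overline\Om\). We claim that \(\cG\subset\cG_K\) for a suitable ball \(B_{8r}\) and some \(K\).

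The functions \(u_g^{f_0}\), \(g\in\cG\), are convex and uniformly bounded. If the inclusion fails for every \(K\), some sequence of them converges locally uniformly to an Alexandrov solution \(v\) that is affine on a segment in \(\overline B_{6r}\). We exclude this in each case.

\emph{The case \(\cG=\cB^\alpha(M)\), \(\alpha>1-2/n\).} Along a subsequence, the boundary values converge uniformly to a \(C^{1,\alpha}\) function. By comparison, the solutions converge uniformly on \(\overline\Om\). Lemma~\ref{lem:strict} applies with \(V\supset\overline\Om\).

\emph{The case of small amplitude.} Let \(v_0\) be the solution with source \(f_0\) and zero boundary value, and let \(d=-\min v_0\). Comparison with a multiple of \(\rho\) gives \(d\ge5M_0(\min f_*)^{1/n}\) for some \(M_0=M_0(\Om)>0\). Choose \(B_{8r}\) inside \(\{v_0<-3d/4\}\). Since \(|v-v_0|\le M\le d/5\), the set \(\{v<-d/2\}\) contains \(B_{8r}\) and is compactly contained in \(\Om\). Take a supporting affine function that equals \(v\) on the segment. Its minimum over the closure of its contact set is less than \(-d/2\) and is attained at an extreme point. That point lies in \(\Om\), contrary to Theorem~\ref{thm:interior}(a).

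\emph{The case \(n=2\).} This is Theorem~\ref{thm:interior}(b).

\emph{The case of a cap.} We use the coordinates of Theorem~\ref{thm:cap}, and choose \(B_{8r}\) inside the prescribed ball. Convexity along chords orthogonal to the \(x_n\)-axis gives \(u_g^{f_0}\le0\) in \(\Om\cap V\), where \(V=\{x_n<0\}\). For \(x_1\in\bd\Om\cap V\), the function \(\nu(x_1)\cdot(x-x_1)\) is nonpositive on \(\bd\Om\) and negative on \(\overline\Gamma\). Comparison gives
\[
    u_g^{f_0}\ge C\rho+C'\nu(x_1)\cdot(x-x_1),
\]
with \(C,C'\) independent of \(g\in\cG\). Hence \(v\) extends continuously by zero to \(\bd\Om\cap V\), and Lemma~\ref{lem:strict} applies.

This proves the claim. Now put the origin at the center of the ball, and let \(\phi\) be the polar angle in the \(x_1x_2\)-plane. Choose \(\chi_0\in C_c^\infty(B_r\setminus\{x_1=x_2=0\})\), invariant under all \(R_\theta\), with \(\max|\chi_0|=1\). Set
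\[
    N=\lceil2K^A|\log\delta|\rceil,
    \qquad
    w=c\,\varepsilon N^{-m}\chi_0\cos N\phi,
\]
where \(c=c(m,\chi_0)\) is so small that \(\|w\|_{C^m}\le\varepsilon/2\). By Proposition~\ref{prop:rotation}, the sources \(f_1=f_0+w\) and \(f_2=f_0-w\) satisfy \eqref{eq:unstable} with \(c_*=c'K^{-Am}\), where \(c'\) does not depend on \(K\).

Finally, let \(n=2\) and \(f_*=1\). Take \(f_0=1\) and a ball depending only on \(\Om\). For \(g\in\cB(M)\), convexity gives \(|\nabla u_g^{1}|\le C(1+M)\) in \(B_{7r}\). By Theorem~\ref{thm:interior}(d), \(D^2u_g^1\le Ce^{CM}\Id\) in \(\overline B_{6r}\). The determinant is one, so also \(D^2u_g^1\ge C^{-1}e^{-CM}\Id\). Thus we may take \(K=Ce^{CM}\), which gives the stated value of \(c_*\).
\end{proof}

\end{document}
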